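# A short proof that λ-continued fraction maps are conjugate to β-transformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Janvresse, Rittaud and de la Rue showed that the λ-continued fraction map, $0<\lambda<2$, is conjugate to a β-transformation, and that $\lambda\mapsto\beta(\lambda)$ is an increasing, non-analytic homeomorphism from $(0,2)$ onto $(1,\infty)$. We give a short proof that uses only elementary real analysis. The conjugacy is a power series normalised to have supremum 1, and its dependence on $\lambda$ is controlled by a maximum principle. We also show that $\beta(\lambda)$ is not everywhere differentiable, as those authors expected.

## 1. The theorem

Fix $0<\lambda<2$ and put
$$
h(y)=\frac1{\lambda-y},\qquad h_0(y)=\frac{y}{\lambda y+1},\qquad h_i=h^i\circ h_0,\qquad Q(y)=y^2-\lambda y+1 .
$$
Let $m_0=0$, and let $m_{i+1}=h(m_i)$ as long as $m_i<\lambda$. Since $Q\ge1-\lambda^2/4>0$, the increment $h(y)-y=Q(y)/(\lambda-y)$ has a positive lower bound on $[0,\lambda)$. So the sequence increases and stops at some index $N\ge1$, where $m_N\ge\lambda$. Put $m_{N+1}=\infty$ and $I_i=[m_i,m_{i+1})$ for $0\le i\le N$.

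The *λ-continued fraction map* $T=T_\lambda$ of $[0,\infty)$ and its *digit function* $d$ are
$$
Tx=h_i^{-1}(x),\qquad d(x)=i\qquad(x\in I_i).
$$
The map $h_0$ takes $[0,\infty)$ onto $I_0=[0,1/\lambda)$, and $h$ takes $I_i\cap[0,\lambda)$ onto $I_{i+1}$ for $i<N$. Hence each branch $T|_{I_i}$ is continuous and strictly increasing, with $Tm_i=0$, and $T(I_i)=[0,\infty)$ for $i<N$. Also
$$
d(h(y))=d(y)+1,\qquad T(h(y))=Ty\qquad(0\le y<\lambda).\tag{1}
$$

For $\beta>1$, the *β-transformation* of $[0,1)$ is $S_\beta(t)=\beta t \bmod 1$.

**Theorem** ([JRR], Theorems 4.6 and 4.8 and Corollary 4.22).

**(a)** *For each $\lambda\in(0,2)$ there is a unique pair consisting of a number $\beta=\beta(\lambda)>1$ and a homeomorphism $\phi=\phi_\lambda:[0,\infty)\to[0,1)$ such that $\phi\circ T_\lambda=S_\beta\circ\phi$.*

**(b)** *The map $\lambda\mapsto\beta(\lambda)$ is strictly increasing and continuous from $(0,2)$ onto $(1,\infty)$.*

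**(c)** *This map is not analytic.*

### Previous work

The only treatment of the theorem that I know is the original one [JRR].

For (a), the authors first prove that distinct points have distinct digit sequences. This uses an estimate for the radii of a sequence of circles, estimates for matrix products, a separate analysis at infinity, and a decomposition into "standard blocks". They then characterise the admissible sequences and apply two results of Parry [P1]. For (b), they compare digit sequences as $\lambda$ varies, and realise every shift-maximal word by induction on lexicographic successors.

For (c), they prove an asymptotic "staircase" estimate as $\lambda\to2$. They then argue that, if $\beta$ were analytic, the identity $\beta(2\cos(\pi/\tau))=\tau-1$ would extend from integer $\tau$ to real $\tau$. In the arXiv version this last step is a gap: the corresponding values of $\lambda$ accumulate only at the endpoint 2, so the identity theorem does not apply.

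One could also approach (a) through the general theory of conjugacy to maps of constant slope [P2, MT, AM], after proving transitivity and positivity of entropy. That imports the construction of the conjugacy and still leaves (b) and (c) to prove.

### What is new

The proof in Sections 2 and 3 uses no result from the literature.

1. We choose $\beta$ so that the *supremum* of the digit series equals 1. Monotonicity and continuity of the series then take a few lines each, and injectivity follows by looking at a longest interval of constancy. We need no admissibility criterion, no expansion of infinity and no entropy.
2. Strict monotonicity and continuity of $\beta(\lambda)$ both come from evaluating one functional equation at a maximum of $\phi_\lambda-\phi_\mu$. This replaces all the combinatorics of words.
3. The same equation shows that $\beta$ is infinitely flat to the right of $\lambda=1$. This proves (c) and closes the gap above.

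Section 4 is not needed for the theorem. It exhibits a parameter at which $\beta$ has infinite derivative, confirming the expectation stated in [JRR, §5.4].

Several ingredients are borrowed. Digit series go back to Rényi [R] and Parry [P1], and power series of itineraries were used to linearise interval maps by Milnor and Thurston [MT]. Equations (4) below are of de Rham's type; see [O] for the case of full branches. The lemma below is a differential form of two observations in [JRR, §2], namely that $h$ acts as a rotation and that the radii of their circles do not increase.

## 2. Proof of (a)

Define the *length* of an interval $J\subset[0,\infty)$ to be $\|J\|=\int_J dx/Q(x)$. The whole half-line has finite length.

**Lemma.** *If $J\subset I_i$ is a nondegenerate interval, then $\|TJ\|>\|J\|$.*

*Proof.* Direct substitution gives
$$
\frac{h'(y)}{Q(h(y))}=\frac1{Q(y)},\qquad \frac{h_0'(y)}{Q(h_0(y))}=\frac1{y^2+\lambda y+1}.
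$$
So the change of variable $x=h^i(h_0(y))$ yields
$$
\|J\|=\int_{TJ}\frac{dy}{y^2+\lambda y+1}<\int_{TJ}\frac{dy}{y^2-\lambda y+1}=\|TJ\|.\qquad\square
$$

For $0<z<1$ define
$$
f_z(x)=\sum_{n\ge0}d(T^nx)\,z^{n+1},\qquad s(z)=\sup_{x\ge0}f_z(x)\le\frac{Nz}{1-z}.
$$
Clearly $f_z(0)=0$. On $I_0\setminus\{0\}$ we have $1/Tx=1/x-\lambda$, so the orbit of a positive point cannot stay in $I_0$. Thus every $x>0$ has a nonzero digit $d(T^nx)$, and $f_z(x)>0$.

**Step 1: choice of β.** The function $s$ is finite and is a supremum of convex functions of $z$, so it is continuous on $(0,1)$. It is strictly increasing, because $s(z)/z$ is positive and nondecreasing. It tends to 0 as $z\to0$. It exceeds 1 for $z$ near 1, because an interior point $x$ of $I_1$ has $d(x)=1$ and $Tx>0$, and so has at least two nonzero digits.

Hence there is exactly one $z\in(0,1)$ with $s(z)=1$. Fix this $z$, and put $\beta=1/z$ and $\phi=f_z$. Then $0\le\phi\le1$ and
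$$
\phi(x)=z\bigl(d(x)+\phi(Tx)\bigr).\tag{2}
$$

**Step 2: φ is nondecreasing.** Let $x<y$. If all their digits agree, then $\phi(x)=\phi(y)$. Otherwise let $n$ be the first index at which they differ. The branches of $T$ are increasing, so $T^nx<T^ny$, and therefore $d(T^ny)\ge d(T^nx)+1$. Hence
$$
\phi(y)-\phi(x)\ge z^{n+1}\bigl(1+\phi(T^{n+1}y)-\phi(T^{n+1}x)\bigr)\ge0 .
$$
In particular $\phi(\infty):=\lim_{x\to\infty}\phi(x)=s(z)=1$.

**Step 3: φ is continuous.** Let $j(x)=\phi(x+)-\phi(x-)$ be the jump at $x$, with the convention $\phi(0-)=0$. We claim that
$$
j(x)=z\,j(Tx)\qquad(x\ge0).\tag{3}
$$
In the interior of each $I_i$ this follows from (2). At $m_i$, equation (2) gives $\phi(m_i+)=z(i+\phi(0+))$. For $i\ge1$ it also gives $\phi(m_i-)=z(i-1+\phi(\infty))=zi$, and for $i=0$ this value holds by convention. So $j(m_i)=z\,j(0)$, which proves (3). Iterating (3) gives $0\le j\le z^n$ for every $n$, so $j=0$.

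**Step 4: φ is strictly increasing.** The level sets of $\phi$ are disjoint intervals of finite total length. If one of them is nondegenerate, there is therefore a longest one. Let $J$ be the open interval with the same endpoints.

No $m_i$ lies in $J$, since $\phi(x)-\phi(m_i)=z\phi(Tx)>0$ for $m_i<x<m_{i+1}$. So $J$ lies in a single $I_i$, and by (2) $\phi$ is constant on the interval $TJ$. By the Lemma, $TJ$ is longer than $J$. This is a contradiction.

Thus $\phi$ is a homeomorphism from $[0,\infty)$ onto $[0,1)$. Since $0\le\phi(Tx)<1$, equation (2) says that
$$
d(x)=\lfloor\beta\phi(x)\rfloor,\qquad \phi(Tx)=S_\beta(\phi(x)).
$$

**Step 5: uniqueness.** Let $\psi:[0,\infty)\to[0,1)$ be a homeomorphism with $\psi\circ T=S_\gamma\circ\psi$, where $\gamma>1$. Necessarily $\psi$ is increasing and $\psi(0)=0$. So it maps the zeros $m_0,\dots,m_N$ of $T$, in order, onto the zeros $0,1/\gamma,\dots$ of $S_\gamma$. Hence $\lfloor\gamma\psi\rfloor=d$, that is, $\psi=\gamma^{-1}(d+\psi\circ T)$. Iterating gives $\psi=f_{1/\gamma}$, so $s(1/\gamma)=\sup\psi=1$. By Step 1, $\gamma=\beta$ and $\psi=\phi$. $\blacksquare$

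*Remark.* If $x$ and $y$ share their first $n$ digits, then $|\phi(x)-\phi(y)|<\beta^{-n}$. So the intervals determined by the first $n$ digits of $x$ shrink to $x$. This is the convergence of λ-continued fractions proved in [JRR, §3], obtained here as a consequence of the conjugacy.

## 3. Proof of (b) and (c)

By (1) and (2), and by continuity at the endpoints,
$$
\phi(h_0(y))=z\,\phi(y)\quad(0\le y\le\infty),\qquad
\phi(h(y))=z+\phi(y)\quad(0\le y\le\lambda),\tag{4}
$$
where $h_0(\infty)=1/\lambda$ and $h(\lambda)=\infty$. Write $z_\lambda=1/\beta(\lambda)$ and define
$$
\Phi_\lambda(t)=\begin{cases}z_\lambda\,\phi_\lambda(-1/t),&t<0,\\ z_\lambda+\phi_\lambda(t),&t\ge0.\end{cases}
$$
This function is strictly increasing, continuous and bounded on $\mathbb R$, hence uniformly continuous. The quantity $\lambda-1/x$ equals $-1/y$ when $x=h_0(y)$, and equals $y$ when $x=h(y)$. So (4) becomes the single equation
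$$
\phi_\lambda(x)=\Phi_\lambda(\lambda-1/x)\qquad(0<x\le\infty).\tag{5}
$$

Take two distinct parameters, and name them $\lambda,\mu$ so that $\delta:=z_\mu-z_\lambda\ge0$. The function $\phi_\lambda-\phi_\mu$ is continuous on $[0,\infty]$ and vanishes at both ends. So it attains its maximum $M\ge0$ at some $x_0\in(0,\infty]$. Directly from the definition, $U:=\Phi_\lambda-\Phi_\mu$ satisfies
$$
U(t)\le z_\lambda M\quad(t<0),\qquad U(t)\le M-\delta\quad(t\ge0).\tag{6}
$$

**Strict monotonicity.** If $\lambda<\mu$, then (5) and (6) give
$$
M=\Phi_\lambda(\lambda-1/x_0)-\Phi_\mu(\mu-1/x_0)<U(\mu-1/x_0)\le M,
$$
which is absurd. So for distinct parameters, $\beta(\lambda)\ge\beta(\mu)$ forces $\lambda>\mu$. This means that $\beta$ is strictly increasing.

**Continuity.** Let $\nu$ be either of $\lambda,\mu$, let $\nu'$ be the other, and put
$$
\varepsilon=\sup\bigl\{|\Phi_\nu(t)-\Phi_\nu(t')| : |t-t'|\le|\nu-\nu'|\bigr\}.
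$$
Replacing $\Phi_\nu(\nu-1/x)$ by $\Phi_\nu(\nu'-1/x)$ costs at most $\varepsilon$, so (5) gives
$$
\phi_\lambda(x)-\phi_\mu(x)\le U(\nu'-1/x)+\varepsilon .
$$
Combine this with (6) at two points.

- At $x=\infty$ we get $\delta\le M+\varepsilon$.
- At $x=x_0$ we get either $\delta\le\varepsilon$ or $M\le\varepsilon/(1-z_\lambda)$.

Since $z_\lambda\le z_\nu$, in both cases
$$
|z_{\nu'}-z_\nu|=\delta\le\frac{2\varepsilon}{1-z_\nu}.
$$
Now fix $\nu$ and let $\nu'\to\nu$ from either side. Then $\varepsilon\to0$ by uniform continuity of $\Phi_\nu$, so $z_{\nu'}\to z_\nu$.

**Range.** We drop the subscripts again. Since $h_0^n(\infty)=1/(n\lambda)$, the first equation in (4) gives $\phi(1/(n\lambda))=z^n$. Together with the monotonicity of $\phi$, and the second equation at $y=\lambda$, this gives
$$
\phi(x)\le z^{\lfloor1/(\lambda x)\rfloor}\quad(x>0),\qquad\qquad\phi(\lambda)=1-z.\tag{7}
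$$
Thus $1-z\le z^{\lfloor1/\lambda^2\rfloor}$. As $\lambda\downarrow0$, $z$ increases to a limit, and this inequality forces the limit to be 1. So $\beta\to1$.

At the other end, $Nz=\phi(m_N)<1$, so $\beta>N$. For $\lambda=2$ the recursion defining the $m_i$ gives $m_i=i/(i+1)<2$ and never stops. By continuity of each step in $\lambda$, we have $N\to\infty$ as $\lambda\uparrow2$. So $\beta\to\infty$, and the intermediate value theorem completes the proof of (b).

**Non-analyticity.** For $\lambda\ge1$ we have $\lambda=h(\lambda-1/\lambda)$, so (4) and (7) give
$$
1-2z=\phi(\lambda-1/\lambda).
$$
Hence $\beta(1)=2$. For $\lambda>1$ we get $z<1/2$, and then (7) gives
$$
0<1-\frac2{\beta(\lambda)}\le2^{-\lfloor1/(\lambda^2-1)\rfloor}.
$$
So $1-2/\beta$ is positive to the right of 1, yet is $O((\lambda-1)^k)$ for every $k$ as $\lambda\downarrow1$. No function analytic at 1 has both properties. This proves (c). $\blacksquare$

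## 4. Supplement: a point of non-differentiability

Being monotone, $\beta$ is differentiable almost everywhere. It is not differentiable everywhere.

**Proposition.** *Let $g=(1+\sqrt5)/2$ and $\lambda_*=\sqrt g$. Then $\beta(\lambda_*)=g^2$ and*
$$
|\beta(\lambda)-g^2|=|\lambda-\lambda_*|^{2/3+o(1)}\qquad(\lambda\to\lambda_*).
$$
*In particular $\beta'(\lambda_*)=+\infty$.*

The exponent is an entropy divided by a Lyapunov exponent. Formulas of this kind are known for the quadratic family [DM].

*Proof.* Let $1<\lambda<2$ and $r=\sqrt{\lambda^2-1}$. Then $N\ge2$, so by (2) the map $h_1(y)=(\lambda y+1)/(r^2y+\lambda)$ satisfies $\phi(h_1(y))=z(1+\phi(y))$ on $[0,\infty]$. In the coordinate
$$
w=\frac{ry-1}{ry+1}\in[-1,1],
$$
the map $h_1$ is multiplication by $\kappa=(\lambda-r)/(\lambda+r)$. So the increasing function $F(w)=\phi(y)-z/(1-z)$ satisfies
$$
F(\kappa w)=zF(w),\qquad F(0)=0,\qquad F(-1)=\frac{-z}{1-z},\qquad F(1)=\frac{1-2z}{1-z}.
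$$
The point $y=\lambda$ has coordinate $w_\lambda=(r\lambda-1)/(r\lambda+1)$, and by (7)
$$
F(w_\lambda)=1-z-\frac z{1-z}=\frac{\beta^2-3\beta+1}{\beta(\beta-1)}.\tag{8}
$$
At $\lambda_*$ we have $r\lambda=1$, and $w_\lambda$ has a simple zero there. So $\beta(\lambda_*)$ is the root of $\beta^2-3\beta+1$ that exceeds 1, namely $g^2$. At this parameter $z=g^{-2}$ and $\kappa=(g-1)/(g+1)=g^{-3}$.

For $\lambda\ne\lambda_*$ near $\lambda_*$, choose $n$ with $\kappa^{n+1}<|w_\lambda|\le\kappa^n$. Then $F(w_\lambda)$ lies between $z^{n+1}F(\pm1)$ and $z^nF(\pm1)$, where the sign is that of $w_\lambda$. By (b), the quantities $z$, $\kappa$ and $F(\pm1)$ have finite nonzero limits as $\lambda\to\lambda_*$. Using (8), we obtain
$$
|\lambda-\lambda_*|\asymp\kappa^n,\qquad|\beta(\lambda)-g^2|\asymp z^n,
$$
with implied constants independent of $\lambda$. Since $n\to\infty$,
$$
\frac{\log|\beta(\lambda)-g^2|}{\log|\lambda-\lambda_*|}\longrightarrow\frac{\log g^{-2}}{\log g^{-3}}=\frac23 .\qquad\blacksquare
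$$
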